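\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\B{\mathbb{B}^3}
\def\Sph{\mathbb{S}^2}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\bf \LARGE Free boundary saddle annuli in the unit ball}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{\noindent \emph{Mathematics Subject Classification}: 53A10, 53C42, 35N25. \\
\emph{Keywords}: saddle surfaces, free boundary, critical catenoid, Weingarten surfaces}

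\begin{quote}
{\small \noindent {\bf Abstract.}
We show that every embedded free boundary annulus of negative curvature in the unit ball is a radial graph with injective Gauss map, and that it can be deformed to the critical catenoid through such annuli. We prove a compactness theorem for these annuli that assumes only a bound on the ratio of the principal curvatures. It follows that every quasilinear elliptic equation of minimal surface type, variational or not, admits an embedded free boundary annulus. It also follows that the uniqueness theorem for the critical catenoid extends to all Weingarten equations close enough to $H=0$. We show that it fails for certain elliptic equations $H+cK=0$.}
\end{quote}

\section{Introduction}

A compact surface $\Sigma$ in the closed unit ball $\B\subset\mathbb{R}^3$ is called \emph{free boundary} if it meets $\Sph=\partial\B$ orthogonally along $\partial\Sigma$. The two simplest minimal examples are now known to be unique. Nitsche \cite{N} showed that a free boundary minimal disk is flat. Parise and Zhu \cite{PZ} recently settled a conjecture of Fraser and Li \cite{FL} by proving that an embedded free boundary minimal annulus is a rotated copy of the critical catenoid; see also \cite{S}. Embeddedness is needed here, by the examples of Fernández, Hauswirth and Mira \cite{FHM}.

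Nitsche's theorem depends very little on the minimal surface equation; see \cite{Ba,C}. It holds, for instance, for all \emph{elliptic Weingarten surfaces of minimal type}. These are the surfaces whose mean and Gaussian curvatures satisfy
\begin{equation}\label{eq:W}
H=g(H^2-K),\qquad g\in\mathcal C^\infty[0,\infty),\quad g(0)=0,\quad 4t\,g'(t)^2<1.
\end{equation}
All of them are \emph{saddle}, that is, $K\le0$. Following work of Gálvez, Mira and Tassi \cite{GMT} on saddle spheres, Cerezo \cite{C} asked how much of Nitsche's theorem is due to the saddle condition alone, and constructed smooth immersed free boundary saddle disks that are not flat.

In this paper we study the corresponding problem for annuli. Three questions arise:
\begin{enumerate}[(1)]
\item How closely must an embedded free boundary saddle annulus resemble the critical catenoid?
\item Does every elliptic equation of minimal surface type admit such an annulus?
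\item Does the uniqueness theorem of \cite{PZ} hold for the equations \eqref{eq:W}, as Nitsche's does?
\end{enumerate}

Let $\cA$ be the space of smooth embedded free boundary annuli in $\B$ with $K<0$ up to the boundary, with the $\mathcal C^\infty$ topology. It contains every embedded free boundary annulus that solves \eqref{eq:W}; see Lemma \ref{lem:umb}. Our answer to the first question is that the critical catenoid is unique in $\cA$ up to deformation.

\begin{theorem}\label{thm:shape}
Let $\Sigma\in\cA$.
\begin{enumerate}[(i)]
\item Both boundary curves of $\Sigma$ are strictly convex in $\Sph$, and the Gauss map is a diffeomorphism onto the complement of two disjoint convex disks.
\item The interior of $\Sigma$ is a radial graph over the region of $\Sph$ between the boundary curves.
\item $\Sigma$ can be joined to the critical catenoid by a path in $\cA$.
\end{enumerate}
\end{theorem}

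For $\Lambda\ge1$, let $\cA_\Lambda\subset\cA$ be the set of annuli whose principal curvatures satisfy $\Lambda^{-1}\le|\kappa_1/\kappa_2|\le\Lambda$. By an \emph{equation of minimal surface type} we mean an equation
\begin{equation}\label{eq:Q}
\tr\big(A(x,N)\,dN\big)=0,
\end{equation}
where $N$ is the Gauss map and $A(x,n)=A(x,-n)$ is a positive definite symmetric endomorphism of $n^\perp$ that depends smoothly on $(x,n)\in\B\times\Sph$. Minimal surfaces correspond to $A=\Id$, and the anisotropic minimal surfaces of any even elliptic integrand are also included. In general, \eqref{eq:Q} has no symmetries and no variational structure.

\begin{theorem}\label{thm:exist}
For each $\Lambda$, every sequence in $\cA_\Lambda$ has a subsequence that converges in $\mathcal C^1$ to an immersed free boundary annulus. For each equation \eqref{eq:Q}, the set of its solutions in $\cA$ is compact and non-empty.
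\end{theorem}

The answer to the third question depends on the equation. We orient embedded annuli by the normal that points out of the region of $\B$ which meets $\Sph$ in two disks. The opposite choice amounts to replacing $g$ by $-g$.

\begin{theorem}\label{thm:W}
\begin{enumerate}[(i)]
\item There is $\varepsilon_0>0$ such that every equation \eqref{eq:W} with $4t\,g'(t)^2\le\varepsilon_0^2$ has exactly one embedded free boundary annulus in $\B$, up to isometries. This annulus is rotational.
\item For each $m\ge2$ there is $c>0$ such that the equation \eqref{eq:W} with $g(t)=(\sqrt{1+4c^2t}-1)/(2c)$, whose solutions satisfy $H+cK=0$, has a real analytic embedded free boundary annulus that is not rotational. This annulus is invariant under a prismatic group of order $4m$.
\end{enumerate}
\end{theorem}

Part (i) assumes no bound on area or curvature, and no closeness to the catenoid. Both this part and the existence statement of Theorem \ref{thm:exist} use the theorem of \cite{PZ}; we do not give a new proof of that result. The constant $\varepsilon_0$ is not explicit. Part (ii) shows that it cannot be taken arbitrarily close to $1$, since $g$ may be modified outside the range of $H^2-K$ on the example. We do not know its optimal value, nor whether Theorem \ref{thm:shape}(ii) holds under the weaker hypothesis $K\le0$.

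For minimal annuli, parts (i) and (ii) of Theorem \ref{thm:shape} are known; see \cite{MZ}, which builds on \cite{LM}, and \cite{EM,PZ,S} for the associated overdetermined problem on $\Sph$. The closest results for saddle surfaces are those of Khovanskii and Novikov \cite{KN}. Motivated by conjectures of Arnold \cite{A}, they proved analogues of (i) and (ii) for complete surfaces asymptotic to a quadratic cone, and we borrow their covering argument for the Gauss map. Compactness for embedded free boundary minimal surfaces is due to Fraser and Li \cite{FL}. Their proof uses variational tools that are not available in $\cA_\Lambda$. Our degree argument follows White \cite{W} and Maximo, Nunes and Smith \cite{MNS}. The surfaces in Theorem \ref{thm:W}(ii) are parallel to capillary minimal annuli, of which non-rotational embedded examples were first found in \cite{FHM}. We construct them by a bifurcation argument of the kind used in \cite{FMW}.

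The paper is organized as follows. Section \ref{sec:gauss} describes $\cA$ in terms of support functions, and Section \ref{sec:def} completes the proof of Theorem \ref{thm:shape}. Section \ref{sec:comp} contains the main estimate, which is the compactness of $\cA_\Lambda$. We apply it to elliptic equations in Section \ref{sec:ell}, and construct the non-rotational examples in Section \ref{sec:ex}.

\section{The Gauss map of a saddle annulus}\label{sec:gauss}

We take $\kappa_1,\kappa_2$ to be the eigenvalues of $dN$. For a function $u$ on a domain of $\Sph$ we write
$$X(n)=\nabla u(n)+u(n)\,n,\qquad R[u]=\nabla^2u+u\,\Id,$$
so that $dX=R[u]$. Where $R[u]$ is invertible, $X$ is an immersion with unit normal $n$, support function $\langle X,n\rangle=u$, and $dN=R[u]^{-1}$.

\begin{definition}\label{def:adm}
A pair $(\Omega,u)$ is \emph{admissible} if:
\begin{enumerate}
\item $\Omega$ is the closure of $\Sph\setminus(D_1\cup D_2)$, where $D_1,D_2$ are disjoint closed convex disks whose boundaries are smooth with positive geodesic curvature, and $D_1\cap(-D_2)$ has interior points;
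\item $u\in\mathcal C^\infty(\Omega)$ is positive in the interior, while $u=0$ and $\nabla u\ne0$ on $\partial\Omega$;
\item $\det R[u]<0$ on $\Omega$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pro:gauss}
The assignment $(\Omega,u)\mapsto X(\Omega)$ is a bijection from the set of admissible pairs with $|\nabla u|=1$ on $\partial\Omega$ onto $\cA$. Moreover, parts (i) and (ii) of Theorem \ref{thm:shape} hold.
\end{proposition}

\begin{proof}
Let $\Sigma\in\cA$. Its boundary curves $\Gamma_1,\Gamma_2$ bound two disjoint disks in $\Sph$, which we call the caps. Let $\cV$ be the compact region bounded by $\Sigma$ and the caps, with outer normal $N$ along $\Sigma$.

Each $\Gamma_i$ is a line of curvature by Joachimsthal's theorem, and its geodesic curvature in $\Sph$ is, up to sign, a principal curvature of $\Sigma$. So it never vanishes, and $\Gamma_i$ bounds a strictly convex disk in an open hemisphere. This disk is the cap. Otherwise it would contain all of $\partial\Sigma$, and some linear function would be positive on $\partial\Sigma$. By the free boundary condition this function decreases as we enter $\Sigma$. It would then have an interior minimum, which $K<0$ forbids.

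Let $C_i$ be the convex cone over the $i$-th cap, and let
$$D_i=\{n\in\Sph:\langle n,x\rangle\le0\text{ for all }x\in C_i\}.$$
Then $N$ maps $\Gamma_i$ diffeomorphically onto $\partial D_i$, and the outer normal of $D_i$ at $N(x)$ is $x$. The principal curvature in the direction $x$ is negative, so $N$ maps a collar of $\Gamma_i$ to the exterior of $D_i$. If we glue $D_1$ and $D_2$ to $\Sigma$, then $N$ extends to a local homeomorphism between two spheres, which must be a homeomorphism. Hence $D_1\cap D_2=\emptyset$, and $N$ is a diffeomorphism onto the annulus $\Omega$ between these disks. Since the caps are strictly separated by a plane through the origin, $D_1\cap(-D_2)$ has interior points. Put $X=N^{-1}$ and $u=\langle X,n\rangle$. On $\partial\Omega$ we have $u=0$ and $|\nabla u|=|X|=1$.

We claim that $C_i\cap\B\subset\cV$, and that $C_i$ does not meet the interior of $\Sigma$. Take $e$ in the interior of $C_i$. For large $s$ the cone $C_i+se$ misses $\B$. Suppose that, as $s$ decreases to $0$, it touches an interior point $x$ of $\Sigma$ for the first time; note that it misses $\partial\Sigma$ while $s>0$. The contact is from inside $\cV$, so $N(x)$ is an outer normal of the cone. This means that $N(x)\in D_i$, which is impossible. The claim follows, and in particular the origin is an interior point of $\cV$.

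Next, fix $n$ in the interior of $\Omega$ and let $h=\langle\cdot,n\rangle$. Since $n\notin D_i$, the maximum of $h$ on the $i$-th cap is positive. It is attained at a single point $p_i$, which is a strict local maximum of $h$ on $\cV$. The only points at which $n$ belongs to the outer normal cone of $\cV$ are $p_1$, $p_2$ and $X(n)$. By the mountain pass lemma, $p_1$ and $p_2$ cannot be joined inside $\cV\cap\{h>u(n)\}$. However, they can be joined inside $\cV\cap\{h>0\}$: follow the two radii, and make a small detour at the origin. Therefore $u(n)>0$.

It follows that $(\Omega,u)$ is admissible, and that radial projection is a local diffeomorphism on the interior of $\Sigma$. By the claim, it is a proper map of degree one onto the open annulus between the caps. So it is a diffeomorphism.

Conversely, let $(\Omega,u)$ be admissible, with $|\nabla u|=1$ on $\partial\Omega$. Then $X$ is an immersion with $K<0$. It sends $\partial D_1,\partial D_2$ onto their polar curves, which bound disjoint convex caps, and it is orthogonal to $\Sph$ there. Since $|X|$ has no interior local maximum, the interior is mapped into the open ball. The map $X/|X|$ is a local diffeomorphism where $u>0$. Along $\partial\Omega$ it has a fold, and it sends a collar to the exterior of the caps, because the principal curvature in the direction $X$ is negative. Gluing in the caps as before, we find that $X/|X|$ is injective. Thus $X(\Omega)\in\cA$.
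\end{proof}

\section{Deformation to the critical catenoid}\label{sec:def}

Given a positive definite symmetric tensor $a$ on a domain of $\Sph$, let $L_av=\tr(a\,R[v])$. This operator annihilates linear functions. If $\det R[u]<0$, then $L_au=0$ for $a=|R[u]|^{-1}$. For an annulus in $\cA_\Lambda$, we may rescale $a$ pointwise so that $\Id\le a\le\Lambda\,\Id$. The following barrier will be used here and in Section \ref{sec:comp}.

\begin{lemma}\label{lem:barrier}
Let $\theta$ be the latitude with respect to any axis, and let $\varphi=\cos^\alpha\theta$, where $\alpha\in(0,1)$ satisfies $\alpha>\Lambda(1-\alpha)$. There is $b\in(0,1)$ such that $L_a\varphi>L_a(\varphi-b)>0$ away from the poles whenever $\Id\le a\le\Lambda\,\Id$. In particular, no positive function $v$ on the closed band $\{\varphi\ge b\}$ satisfies $L_av\le0$.
\end{lemma}

\begin{proof}
The eigenvalues of $R[\varphi]$ are
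$$\cos^{\alpha-2}\theta\,(\cos^2\theta+\alpha\sin^2\theta),\qquad(1-\alpha)\cos^{\alpha-2}\theta\,(\cos^2\theta-\alpha\sin^2\theta).$$
So $L_a\varphi\ge\alpha-\Lambda(1-\alpha)$, and any small $b$ works. For the last assertion, look at a maximum point of $(\varphi-b)/v$.
\end{proof}

\begin{proposition}\label{pro:path}
Any two admissible pairs are joined by a path of admissible pairs.
\end{proposition}

\begin{proof}
Consider data $(p,e,E_1,E_2,a)$ of the following kind. The unit vectors $p,e$ satisfy $\langle p,e\rangle>0$. The sets $E_1,E_2\subset e^\perp$ are smooth, positively curved convex bodies with the origin in their interior. The tensor $a$ is smooth and positive definite on all of $\Sph$. The space of such data is path connected.

For $\sigma>0$, let $D_1(\sigma)$ and $D_2(\sigma)$ be the radial projections of $p+\sigma E_1$ and $-p+\sigma E_2$, and let $\Omega(\sigma)$ be the annulus between them. It satisfies condition (1) of Definition \ref{def:adm}. The principal Dirichlet eigenvalue of $-L_a$ on $\Omega(\sigma)$ is continuous and strictly increasing in $\sigma$. It is negative for small $\sigma$, by Lemma \ref{lem:barrier}. It is positive for large $\sigma$, because $\Omega(\sigma)$ shrinks to a great circle. So it vanishes for exactly one $\sigma$. Let $\Omega$ be the corresponding annulus, and $u$ a positive eigenfunction. Up to a positive factor in $u$, this pair depends continuously on the data.

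Let us check that $(\Omega,u)$ is admissible. Hopf's lemma gives $\nabla u\ne0$ on $\partial\Omega$. Since $L_au=0$, at each point either $\det R[u]<0$ or $R[u]=0$. If $T$ is the unit tangent of $\partial D_i$ and $k>0$ is its geodesic curvature, then $R[u](T,T)=k|\nabla u|>0$. So $R[u]\ne0$ on $\partial\Omega$, and its positive eigendirection is nowhere normal to $\partial\Omega$. By the Poincaré--Hopf theorem, the indices of this line field at the zeros of $R[u]$ add up to zero. At such a zero, $u$ minus a linear function vanishes to some finite order $d\ge3$, and its leading term solves an elliptic equation with constant coefficients. So the zero is isolated and has index $1-d/2<0$. Hence there are no zeros.

Finally, every admissible pair arises in this way, with $\sigma=1$. Take $p$ in the interior of $D_1\cap(-D_2)$, a plane $e^\perp$ that strictly separates $D_1$ from $D_2$, and any extension $a$ of $|R[u]|^{-1}$.
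\end{proof}

\subsection*{Proof of Theorem \ref{thm:shape}}
Only (iii) remains. Join the pair of $\Sigma$ to that of the critical catenoid by Proposition \ref{pro:path}. Scale each $u$ so that the function $f=|\nabla u|$ on $\partial\Omega$ has maximum $1$. We will restore the condition $f=1$ by a boundary layer.

Let $d$ be the distance to $\partial\Omega$, and extend $f$ to a collar so that it is constant along normal geodesics. Let $\zeta(d)\ge0$ be a fixed cutoff supported in the collar and equal to $1$ near $d=0$. For small $\delta>0$ set
$$\tilde u=u+\delta\,\zeta\,(1-f)(1-\beta),\qquad\beta=e^{-d/\delta}.$$
Then $\tilde u>0$ in the interior, while $\tilde u=0$ and $|\nabla\tilde u|=1$ on $\partial\Omega$. In the frame $(T,\partial_d)$, the entries $TT$, $Td$ and $dd$ of $R[\tilde u]-R[u]$ are
$$k(1-f)\beta,\qquad-f'\beta,\qquad-(1-f)\beta/\delta,$$
up to errors $O(\delta)$. On $\partial\Omega$ we have $R[u]_{TT}=kf>0$ and $R[u]_{Td}=f'$. Therefore
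$$\det R[\tilde u]\le\det R[u]+(C-C^{-1}\delta^{-1})(1-f)\beta+Cf'^2\beta+C\delta,$$
with $C$ uniform along the path. As $1-f$ is a non-negative smooth function on a closed curve, $f'^2\le C(1-f)$. So $\det R[\tilde u]<0$ for $\delta$ small. At the two ends of the path $f=1$ and $\tilde u=u$. Proposition \ref{pro:gauss} now gives the required path in $\cA$. \qed

\section{Compactness}\label{sec:comp}

Let $\Sigma_k\in\cA_\Lambda$, with associated objects $D_{i,k}$, $\Omega_k$, $u_k$, $X_k$. We first record some bounds. We have $\int|K|<4\pi$, $|\partial\Sigma_k|<4\pi$ and $H^2\le\Lambda|K|$. The identity $2|\Sigma_k|=|\partial\Sigma_k|+2\int Hu_k$ then bounds the area, and so
\begin{equation}\label{eq:energy}
\int_{\Omega_k}|dX_k|^2\le2\Lambda|\Sigma_k|\le C.
\end{equation}
Since $|X_k|\le1$, the function $u_k$, extended by zero, is $1$-Lipschitz on $\Sph$. After passing to a subsequence, $u_k\to u$ uniformly and $D_{i,k}\to D_i$ in the Hausdorff sense. The convex sets $D_i$ could a priori be degenerate or touch each other, but $D_1\cap(-D_2)\ne\emptyset$. By the Krylov--Safonov Harnack inequality \cite[Chapter 9]{GT}, on each component of $\Sph\setminus(D_1\cup D_2)$ either $u>0$ or $u\equiv0$.

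In gnomonic coordinates centered at a point $n_0$, the orthogonal projection of $X_k$ onto $n_0^\perp$ is the gradient of a solution of a locally uniformly elliptic equation. Up to a reflection it is therefore quasiregular, and so are its limits. Recall that a quasiregular map is a holomorphic function of a quasiconformal homeomorphism. In particular:
\begin{enumerate}
\item[$(*)$] A non-constant quasiregular map is open and discrete, and it cannot extend continuously by a constant to an open arc of a $\mathcal C^1$ boundary.
\end{enumerate}

We call $n_0\in\Sph$ \emph{singular} if, along some subsequence, there are connected sets $S_k\subset\Omega_k$ that shrink to $n_0$ while $\diam X_k(S_k)$ stays bounded away from zero. On $\partial D_{i,k}$ the map $X_k$ is the outer unit normal. So every \emph{corner} of $D_i$, by which we mean a point whose set of outer unit normals contains an arc, is singular. Our goal is to show that there are no singular points.

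\begin{lemma}\label{lem:sing}
If $n_0$ is singular, then either some $D_i$ equals $\{n_0\}$, or $D_1$ and $D_2$ are geodesic segments that leave $n_0$ in opposite directions.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} and the Courant--Lebesgue lemma, there are closed disks $B_k\supset S_k$, with center $n_0$ and radius $r_k\to0$, such that the total length of $\sigma_k=X_k(\Omega_k\cap\partial B_k)$ tends to zero. Let $V_k$ be the component of $\Omega_k\cap B_k$ that contains $S_k$. A compact saddle surface lies in the convex hull of its boundary, so $V_k$ must meet $\partial\Omega_k$. Hence $u_k\le2r_k$ and $|\langle X_k,n_0\rangle|\le3r_k$ on $V_k$.

Let $\pi$ be the orthogonal projection onto $n_0^\perp$, and let $\Delta$ be the open unit disk in this plane. The map $Y_k=\pi\circ X_k$ is a local diffeomorphism on $V_k$. The set $\sigma_k$ is either one closed curve or a union of arcs with ends on $\partial\Sigma_k$. So, along a subsequence, $Y_k(\partial V_k)$ accumulates only on $\partial\Delta$ and on at most one further point $x_0$. For large $k$, it follows that $Y_k$ is a covering over any given compact connected subset of $\Delta\setminus\{x_0\}$.

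This covering is not empty. Otherwise $Y_k(V_k)$ would approach $\partial\Delta$ with diameter bounded below, and some ray from the origin would meet $Y_k(V_k)$ but not $\pi(\sigma_k)$. The first point of $Y_k(V_k)$ on this ray would come from a point $x\in\partial\Sigma_k$. But the vector $-x$ points into $\Sigma_k$, so there would be an earlier point on the ray.

Now take any ray that misses $\pi(\sigma_k)$ outside $\frac12\Delta$. The last point of $Y_k(V_k)$ on it comes from $\partial\Sigma_k$. The directions of such rays become dense as $k\to\infty$. So every unit vector of $n_0^\perp$ is an outer normal of $D_1$ or of $D_2$ at $n_0$. If $D_i$ is not a point, its outer normals at $n_0$ lie in a closed half circle. They fill that half circle only when $D_i$ is a segment ending at $n_0$. The lemma follows.
\end{proof}

\begin{remark}\label{rem:reg}
Suppose that there are no singular points. Then each $D_i$ has no corners, so it is a convex disk with $\mathcal C^1$ boundary. The two disks are disjoint, since $X_k$ takes almost opposite values at the ends of a very short minimizing segment from $D_{1,k}$ to $D_{2,k}$. The maps $X_k$ are then equicontinuous, and a subsequence converges uniformly up to the boundary. Both this remark and Lemma \ref{lem:sing} remain valid, with the same proofs, if we first dilate gnomonic coordinates by factors tending to infinity.
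\end{remark}

\begin{lemma}\label{lem:point}
Neither $D_1$ nor $D_2$ is a point.
\end{lemma}

\begin{proof}
Suppose that $D_1=\{n_0\}$. Then $-n_0\in D_2$, and $D_2\ne\{-n_0\}$ by Lemma \ref{lem:barrier}. By Lemma \ref{lem:sing}, $n_0$ is the only singular point. Since $|X_k|=1$ on $\partial D_{2,k}$, the limit of $X_k$ does not vanish identically. So $u>0$ outside $D_1\cup D_2$.

If $n_0\notin D_2$, we compare $u$ on a small punctured disk around $n_0$ with a multiple of the function $\varphi$ of Lemma \ref{lem:barrier}, with pole $n_0$. This gives $u\ge C^{-1}\dist(\cdot,n_0)^\alpha$ near $n_0$. But $u$ is Lipschitz and $u(n_0)=0$, a contradiction.

If $n_0\in D_2$, then $D_2$ is a lune with vertices $\pm n_0$. It has no corner at $-n_0$, so it is a hemisphere. Let
$$s_k=\diam D_{1,k}+\dist(D_{1,k},D_{2,k})\longrightarrow0,$$
and dilate by $1/s_k$ the gnomonic coordinates centered at a point of $D_{1,k}$. Along a subsequence, $D_{2,k}$ tends to a half-plane and $D_{1,k}$ tends to a compact convex set $E$. If $E$ is a point, it lies at distance $1$ from the half-plane, and the preceding argument applies to $u_k/s_k$ with the barrier $|y|^\alpha$. Otherwise there are no singular points at this scale, by Lemma \ref{lem:sing}. By Remark \ref{rem:reg}, the maps $X_k$ converge to a quasiregular map that equals the outer normal on each of the two boundary curves. It is thus constant on the boundary line and non-constant on $\partial E$, contrary to $(*)$.
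\end{proof}

The remaining case corresponds to two nearly flat disks joined by two small half-necks at opposite points of the boundary. To exclude it we return to the surface.

\begin{lemma}\label{lem:segments}
There are no singular points.
\end{lemma}

\begin{proof}
Otherwise $D_1$ and $D_2$ are segments, by the last two lemmas. All their endpoints are singular, so they are complementary halves of a great circle. Choose coordinates in which this circle is $\{n_1=0\}$ and the endpoints are $\pm e_3$.

We apply the proof of Lemma \ref{lem:sing} at $\pm e_3$, letting $r_k\to0$ so slowly that the outer normals of $D_{i,k}$ on $\partial B_k$ tend to $\{\pm e_1\}$. Then $\sigma_k$ tends to $\{\pm e_1\}$. By lifting rays up to the free boundary, we find in $\Sigma_k$ two graphs $x_3=w_k^\pm(x)$, $x=(x_1,x_2)$, whose normals tend to $\pm e_3$. Their domains are star-shaped and converge to $\Delta^*=\overline\Delta\setminus\{\pm e_1\}$. Since $u_k>0$, we have $w_k^+(0)>0>w_k^-(0)$. By embeddedness,
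\begin{equation}\label{eq:order}
w_k^+>w_k^-.
\end{equation}
We will show that, for every $r<1$ close enough to $1$ and for large $k$ in a subsequence,
\begin{equation}\label{eq:bend}
w_k^+(re_1)+w_k^+(-re_1)<0.
\end{equation}
The same argument applies to $-w_k^-$, and the two conclusions contradict \eqref{eq:order}.

Let $\ell_k$ be the linear function closest to $w_k^+$ in the supremum norm on $\frac12\Delta$. Let $\eta_k>0$ be the distance between them, and set $w_k=(w_k^+-\ell_k)/\eta_k$. This function solves an equation $a^{ij}\partial_{ij}w_k=0$ with ellipticity ratio at most $2\Lambda$. Moreover,
\begin{equation}\label{eq:star}
w_k-\langle x,\nabla w_k\rangle\ge0,\quad\text{with equality on the free boundary.}
\end{equation}
So $w_k/|x|$ is non-increasing along rays, and $w_k\le2$.

The Krylov--Safonov estimates hold up to the free boundary, for the following reason. Let $\rho$ be the distance from the origin of $\mathbb R^3$ to a point of the graph. In the coordinates $(\rho,\arg x)$, the function $w_k/\rho$ solves a uniformly elliptic equation with bounded coefficients. Its $\rho$-derivative vanishes on $\rho=1$, so it can be extended by even reflection. By the upper bound and Harnack's inequality, a subsequence of $w_k$ converges locally uniformly on $\Delta^*$, and in $\mathcal C^1$ on compact subsets of $\Delta$. The limit $w$ is not linear, by the choice of $\ell_k$.

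The function $w$ has limits $z_\pm\in[-\infty,2]$ at $\pm e_1$. Indeed, suppose that its upper limit $z$ at one of these points is finite. Harnack's inequality, applied to $z+\epsilon-w/\rho$ after reflection, shows that $w\to z$ on a sequence of circles shrinking to that point. The minimum principle gives the same on the annuli between them.

Also, $w/|x|$ is strictly decreasing along the two radii through $\pm e_1$. To see this, observe that $w-\langle x,\nabla w\rangle=\partial\hat w/\partial y_1$, where $\hat w(y)=y_1w(1/y_1,y_2/y_1)$. The gradient of $\hat w$ is again locally quasiregular. So this non-negative function can only vanish if $\hat w$ is affine and independent of $y_1$, and then $w$ would be linear.

To prove \eqref{eq:bend} it suffices to show that $z_++z_-<0$. Assume the contrary. After subtracting a multiple of $x_1$, we have $z_\pm\ge0$. Then $w$ is continuous on $\overline\Delta$, and it is positive on the open diameter $\{x_2=0\}$. This includes the origin, since otherwise both derivatives $\pm\partial_1w(0)$ would be positive. Consider
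$$\chi(x)=|x+j^{-2}e_2|^{-j}-2$$
on the closed half-disk $\{x_2\ge0\}$. If $j$ is large, then $a^{il}\partial_{il}\chi>0$ for all coefficients with ellipticity ratio at most $2\Lambda$. Moreover, $\partial_r\chi<\chi<0$ on the closed half circle. Fix $t>0$ so small that $w-t\chi>0$ on the closed diameter. Then $(w-t\chi)/x_2$ attains a minimum $M$ at some point with $x_2>0$, and there $\phi=Mx_2+t\chi$ touches $w$ from below.

Since $w$ is a locally uniform limit of the $w_k$, it satisfies their equation and boundary condition in the viscosity sense. So at the contact point either $a^{il}\partial_{il}\phi\le0$ for some such coefficients, or the point is on the half circle and $\partial_r\phi\ge\phi$. Both alternatives contradict the choice of $\chi$.
\end{proof}

\begin{proposition}\label{pro:comp}
A subsequence of $\Sigma_k$ converges in $\mathcal C^1$ to an immersed free boundary annulus $\Sigma$. Its Gauss map is a quasiconformal homeomorphism onto a $\mathcal C^1$ annulus, and its support function is positive in the interior. If $\Sigma$ is smooth and solves an equation \eqref{eq:Q}, then $\Sigma\in\cA$.
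\end{proposition}

\begin{proof}
By Lemma \ref{lem:segments} and Remark \ref{rem:reg}, the maps $X_k$ converge uniformly to a non-constant map $X$ on a $\mathcal C^1$ annulus $\Omega$, and $u>0$ in its interior. By $(*)$, $X$ is not constant on any continuum with more than one point. So arcs of small diameter in $\Sigma_k$ have uniformly small Gauss images. The surfaces are therefore covered by graphs of uniform size with equicontinuous gradients, and the $\mathcal C^1$ convergence follows.

Suppose that $\Sigma$ is a smooth solution of \eqref{eq:Q}. As a limit of embedded surfaces, it can only meet itself tangentially, and the two normals are then opposite because the Gauss map is injective. This cannot happen in the interior, where $u>0$. If it happened on the boundary, Hopf's lemma would force the two sheets to coincide nearby, and so it would also happen in the interior. Thus $\Sigma$ is embedded.

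The Gauss map is bi-Hölder, so the height over any tangent plane vanishes to a finite order $d\ge2$. Its leading term is harmonic after a linear change of variables, and its gradient multiplies angles by $d-1$. Injectivity of the Gauss map gives $d=2$ at interior points, and the $\mathcal C^1$ regularity of $\partial\Omega$ gives $d=2$ at boundary points. So $K<0$.
\end{proof}

\section{Existence and uniqueness for elliptic equations}\label{sec:ell}

We will use two facts about the critical catenoid $\Sigma_0$. First, its rotated copies are the only embedded free boundary minimal annuli in $\B$ \cite{PZ}. They form a manifold diffeomorphic to $\mathbb{RP}^2$. Second, the Jacobi operator of $\Sigma_0$, with the boundary condition $\partial_\nu w=w$, has a two-dimensional kernel $\mathcal J$, which consists of the fields induced by rotations \cite{T}.

\subsection*{Proof of Theorem \ref{thm:exist}}
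The first assertion is contained in Proposition \ref{pro:comp}. Let $A$ range over a compact set in the $\mathcal C^\infty$ topology. The corresponding solutions in $\cA$ all lie in one $\cA_\Lambda$. By the $L^p$ and Schauder estimates for the Neumann problem, their $\mathcal C^1$ convergence improves to smooth convergence. The limits belong to $\cA$ by Proposition \ref{pro:comp}. So these solutions form a compact set.

For existence we use degree theory, as in \cite{W,MNS}. Near a solution, write surfaces as graphs along the flow of a transverse vector field that is tangent to $\Sph$. Equation \eqref{eq:Q} and the free boundary condition then define a smooth Fredholm map of index zero between Hölder spaces. Since $dN\ne0$, the first variation of the left side of \eqref{eq:Q} with respect to $A$ can be any smooth function. These functions span the cokernel, because the linearized boundary operator is onto.

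By compactness, the segment from $\Id$ to $A$ is therefore contained in a connected finite-dimensional manifold of coefficients over which the solutions in $\cA$ form a manifold of the same dimension. The projection is proper, so it has a degree modulo $2$. We compute it near $\Id$. There all solutions are close to critical catenoids, and Lyapunov--Schmidt reduction identifies them with the zeros of a section of the cokernel bundle over $\mathbb{RP}^2$. The Jacobi problem is self-adjoint, so this bundle is isomorphic to the kernel bundle $T\mathbb{RP}^2$. The degree is thus $\chi(\mathbb{RP}^2)=1$ modulo $2$, and there is a solution for $A$. \qed

\medskip
We now turn to Weingarten equations.

\begin{lemma}\label{lem:umb}
A free boundary annulus that solves \eqref{eq:W} has $K<0$ everywhere.
\end{lemma}

\begin{proof}
By Bryant \cite{Br}, a solution of \eqref{eq:W} carries a conformal structure and a holomorphic quadratic differential whose zeros are the umbilics and whose horizontal and vertical trajectories are the lines of curvature. The boundary consists of lines of curvature. So, in the flat cylindrical coordinate $z$ of the annulus, the differential is real on the boundary, and hence it is a constant multiple of $dz^2$. The constant is not zero, since an umbilic of \eqref{eq:W} is a flat point and no plane contains a free boundary annulus. So $H^2-K>0$. Finally, \eqref{eq:W} gives $|g(t)|<\sqrt t$ for $t>0$, which means that $K<0$.
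\end{proof}

\subsection*{Proof of Theorem \ref{thm:W}(i)}
Put $S=\sqrt{H^2-K}$. If $4tg'^2\le\varepsilon^2$, the equation reads $H=f(S)$, where $f(0)=0$ and $|f'|\le\varepsilon$. Take any sequence of such equations with $\varepsilon\to0$, and any embedded free boundary annuli solving them. By Lemma \ref{lem:umb}, they eventually belong to $\cA_2$, and $\int H^2\to0$. So the limit given by Proposition \ref{pro:comp} is a weak, hence smooth, free boundary minimal annulus. It is embedded, and so it is a critical catenoid. Therefore, for $\varepsilon$ small, every solution is as close as we like in $\mathcal C^1$ to a rotated copy of $\Sigma_0$.

We write nearby surfaces as graphs of functions $w$ on $\Sigma_0$. For this we use the flow of a vector field that extends the unit normal, is tangent to $\Sph$, and is invariant under the symmetry group $G$ of $\Sigma_0$. Since $\mathcal J$ is the tangent space to the orbit of $\Sigma_0$, each solution can be rotated so that $w$ is $L^2$-orthogonal to $\mathcal J$. Fix $p>2$ and let
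$$\Phi(w)=\big(H(w),\ \langle x,N\rangle|_{\partial\Sigma}\big)\in L^p(\Sigma_0)\times W^{1-1/p,p}(\partial\Sigma_0).$$
This map is smooth near $0\in W^{2,p}$, and $\|w\|_{2,p}\le C\|\Phi'(0)w\|$ for $w\perp\mathcal J$. If $w$ is small in $\mathcal C^1$, then $\|\Phi(w)-\Phi'(0)w\|=o(1)\|w\|_{2,p}$. For a solution we also have $\|\Phi(w)\|\le C\varepsilon(1+\|w\|_{2,p})$. Hence $\|w\|_{2,p}\le C\varepsilon$.

If $w,\tilde w\perp\mathcal J$ solve the same equation, it follows that
$$\|w-\tilde w\|_{2,p}\le C\|f(S(w))-f(S(\tilde w))\|_p+C\varepsilon\|w-\tilde w\|_{2,p}\le C'\varepsilon\|w-\tilde w\|_{2,p}.$$
So $w=\tilde w$ when $\varepsilon$ is small, which proves uniqueness.

On $G$-invariant functions $\Phi'(0)$ is invertible, since $\mathcal J$ has no invariant element other than $0$. The same estimates show that
$$w\longmapsto w-\Phi'(0)^{-1}\big(\Phi(w)-(f(S(w)),0)\big)$$
is a contraction of a small ball of invariant functions. Its fixed point is a rotational solution, which is smooth because it solves an ordinary differential equation. \qed

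\section{Non-rotational Weingarten annuli}\label{sec:ex}

In terms of the support function, the equation $H+cK=0$ is linear: it says that $\tr R[u]=-2c$. By Proposition \ref{pro:gauss}, we need non-rotational admissible pairs such that
\begin{equation}\label{eq:over}
\Delta u+2u=-2c\ \text{ in }\Omega,\qquad u=0,\quad|\nabla u|=1\ \text{ on }\partial\Omega,
\end{equation}
where $\Delta$ now denotes the Laplacian of $\Sph$.

We use Mercator coordinates $(t,\vartheta)$, in which the metric is $\cosh^{-2}t\,(dt^2+d\vartheta^2)$. Let
$$U(t)=1-t\tanh t,\qquad V_m(t)=m\cosh mt-\tanh t\,\sinh mt.$$
The functions $U$ and $V_m\cos m\vartheta$ are annihilated by $\Delta+2$. The first is the support function of a catenoid, and $R[U]$ has eigenvalues $\pm\cosh^2t$. Let $t_*$ be the positive zero of $U$.

\subsection*{Proof of Theorem \ref{thm:W}(ii)}
Let $0<T<t_*$, and let $h(\vartheta)$ be a small $\mathcal C^{2,\alpha}$ function that is even, is $2\pi/m$-periodic and has mean zero. Since $U>0$ on $\Omega=\{|t|\le T+h(\vartheta)\}$, there is a unique function $v$ with $\Delta v+2v=-2$ in $\Omega$ and $v=0$ on $\partial\Omega$. It is even in $t$ and positive in the interior. For $h=0$ it equals $U/U(T)-1$. In that case $R[v]$ has eigenvalues $\pm\cosh^2t/U(T)-1$, which have opposite signs because $0<U(T)<1$. So for small $h$ the conditions of Definition \ref{def:adm} hold, apart from smoothness.

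Let $F(T,h)$ be the restriction of $\log|\nabla v|$ to the upper boundary curve, minus its mean value. This is a smooth map into the corresponding space of $\mathcal C^{1,\alpha}$ functions, and $F(T,0)=0$. Its derivative $D_hF(T,0)$ is a constant minus a Dirichlet-to-Neumann operator, so it is Fredholm of index zero. The variation of $v$ in the direction $h=\cos j\vartheta$ is $-v'(T)V_j(t)\cos(j\vartheta)/V_j(T)$. Hence
$$D_hF(T,0)\cos j\vartheta=\mu_j(T)\cos j\vartheta,\qquad\mu_j=\tanh T+\frac{U''}{U'}(T)-\frac{V_j'}{V_j}(T).$$

We have $V_j''=(j^2-2\cosh^{-2}t)V_j$, $V_j>0$ and $V_j'(0)=0$. By Sturm comparison, $\mu_j$ is strictly decreasing in $j$. As $T\to0$, we have $\mu_m(T)\to+\infty$. On the other hand $U''(t_*)=0$ and $V_2=2\cosh^2t$, so
$$\mu_m(t_*)\le\mu_2(t_*)=-\tanh t_*<0.$$
Thus the analytic function $\mu_m$ changes sign at some $T_m\in(0,t_*)$, and the kernel of $D_hF(T_m,0)$ is spanned by $\cos m\vartheta$.

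By Lyapunov--Schmidt reduction, the equation $F=0$ near $(T_m,0)$ is equivalent to a scalar equation $s\,\psi(T,s)=0$. Here $s$ is the coefficient of $\cos m\vartheta$ in $h$, and $\psi(T,0)=\mu_m(T)$. By the intermediate value theorem, there is a solution for every small $s\ne0$. For it, $|\nabla v|$ is equal to a constant $1/c$ on $\partial\Omega$, and $u=cv$ solves \eqref{eq:over}. By the regularity theorem of Kinderlehrer and Nirenberg \cite{KiN}, the $\mathcal C^2$ solution $u$ of this overdetermined problem and the boundary $\partial\Omega$ are real analytic.

Proposition \ref{pro:gauss} now yields an analytic annulus $\Sigma\in\cA$ with $H=-cK>0$. Equivalently, $H=g(H^2-K)$ with $g$ as in the statement, and
$$4t\,g'(t)^2=\frac{4c^2t}{1+4c^2t}<1.$$
The annulus inherits the symmetries of $\Omega$, which include a prismatic group of order $4m$. It is not rotational, because $h\ne0$ and the only circles invariant under the rotation of angle $2\pi/m$ that lie near a parallel are parallels. \qed

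\end{document}
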